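\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\na}{\nabla}
\newcommand{\qp}{\partial}
\newcommand{\jja}{\hat{\mathcal A}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[An explicit generalised bi-Hamiltonian pencil]{An explicit generalised bi-Hamiltonian pencil for bi-flat F-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzoni and Wang associated with every bi-flat F-manifold a generalised bi-Hamiltonian structure of hydrodynamic type for its principal hierarchy. We give a short self-contained proof of their theorem by writing the structure in closed form. We also show that flatness of the Gauss-Manin connections, on which the original proof relies, does not by itself make two generalised Hamiltonian structures compatible, and we find the necessary and sufficient conditions.
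\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A matrix differential operator
\begin{equation}\label{DN}
g^{\alpha\beta}(v)\qp_x+\Gamma^{\alpha\beta}_\gamma(v)v^\gamma_x
\end{equation}
with invertible $g$ is Hamiltonian exactly when $g$ is a flat contravariant metric and $\Gamma$ encodes its Levi-Civita connection. (Repeated Greek indices are summed from $1$ to $n$.) This theorem of Dubrovin and Novikov \cite{DN} turns compatible pairs of such operators into flat pencils of metrics. Every Dubrovin-Frobenius manifold carries a flat pencil \cite{Du96,Du98}, and the resulting bi-Hamiltonian structure of its principal hierarchy is the starting point of Dubrovin-Zhang theory \cite{DZ}.

Flat F-manifolds \cite{Ma} and bi-flat F-manifolds \cite{AL13} still have a principal hierarchy \cite{LPR}, but in general they have no metric. A Hamiltonian operator, however, can be encoded in an odd derivation of square zero on a jet space (see for instance \cite{KvdL,LWZ}), and Lorenzoni and Wang \cite{LW} proposed to call any such derivation a generalised Hamiltonian structure. Their main result \cite[Theorem 4.19]{LW} states that every bi-flat F-manifold carries a pencil of these structures, with respect to which the principal hierarchy is a generalised bi-Hamiltonian system.

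The proof in \cite{LW} has three stages. Single structures are classified by comparing coefficients in canonical odd variables. Compatibility of two structures is then reduced to flatness of a family of Gauss-Manin connections. Finally, this flatness is quoted from Arsie and Lorenzoni \cite{AL24}.

In this paper we prove the theorem directly. Let $\psi$ be the odd variable, regarded as a tangent vector rather than a covector. In flat coordinates the pencil is
\begin{equation}\label{pencil}
Qv=(E-ze)\circ\psi_x+v_x\circ R\psi,\qquad Q\psi=-\psi_x\circ R\psi,
\end{equation}
where $R=(1+\nu)I-\na E$ is a constant matrix and $\nu$ is an arbitrary constant. It is visibly affine in $z$. Because an odd vector has zero square, a change of variables brings it to the form $Qw=\phi_x$, $Q\phi=0$, and so $Q^2=0$. The same formulas give both Hamiltonian representations of the hierarchy. The whole proof consists of Lemmas \ref{euler} and \ref{flat}, the first sentence of the proof of Proposition \ref{single}, and the proof of Theorem \ref{main}. It uses neither the Nijenhuis torsion nor a compatibility criterion, and it quotes no result of \cite{LW} or \cite{AL24}.

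Avoiding the second stage is in fact necessary. The implication from flatness of the Gauss-Manin connections to compatibility, asserted in \cite[Theorem 4.18]{LW}, is false as stated (Example \ref{counter}). In Section \ref{general}, which the main proof does not use, we obtain the correct criterion. We also prove the other implications of that theorem, and recover the faulty one under a non-degeneracy assumption.

Several ingredients are known.
\begin{itemize}
\item The identities of Lemma \ref{euler} belong to the basic theory of bi-flat F-manifolds; see \cite{AL17,KoMS}, and \cite[Section 2]{AL26} for the derivation of \eqref{delta}.
\item The connections of Lemma \ref{flat}, and their flatness, are due to \cite{AL24}. Our verification is the matrix computation familiar from Okubo systems \cite{KMS}.
\item For Dubrovin-Frobenius manifolds, the first formula in \eqref{pencil} is Dubrovin's pencil of operators \cite{Du96}, and the corresponding odd flows are studied in \cite{LWZ}. A related recursion without a metric appears in \cite{ABLR}.
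\end{itemize}
What we add is the closed formula for the full odd derivation without a metric, the proof based on it, and the corrected criterion.

\section{Flat and bi-flat F-manifolds}
\subsection{Flat F-manifolds}
\begin{definition}[\cite{Ma}]
A flat F-manifold $(M,\circ,\na,e)$ consists of a manifold $M$, a commutative associative product $\circ$ on $TM$ with unit $e$, and a connection $\na$, such that $\na e=0$ and $\na-\lambda\circ$ is flat and torsionless for every constant $\lambda$.
\end{definition}
In flat coordinates of $\na$, let $c^\alpha_{\beta\gamma}$ be the structure constants, and let $\Omega$ be the matrix-valued 1-form with $\Omega(X)=X\circ$. The definition gives
\begin{equation}\label{omega}
d\Omega=0,\qquad \Omega\wedge\Omega=0.
\end{equation}
In particular $\qp_\mu c^\alpha_{\beta\gamma}$ is symmetric in its lower indices.

\subsection{The principal hierarchy}
For a $(1,1)$-tensor field $T$ put
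\[
d_\na T(Y,Z)=\na_Y(TZ)-\na_Z(TY)-T[Y,Z].
\]
If $\na$ is flat, the Poincar\'e lemma in a flat frame shows that $d_\na T=0$ if and only if locally $T=\na Y$ for some vector field $Y$. For a second connection $\na+\Delta$ we have
\begin{equation}\label{change}
(d_{\na+\Delta}T-d_\na T)(Y,Z)=\Delta(Y,TZ)-\Delta(Z,TY).
\end{equation}
The principal hierarchy \cite{LPR} consists of the flows
\[
\frac{\qp v}{\qp t^{\alpha,p}}=X_{(\alpha,p-1)}\circ v_x,\qquad p\ge0,
\]
where the local vector fields $X_{(\alpha,-1)}$ form a flat frame and $\na X_{(\alpha,p)}=X_{(\alpha,p-1)}\circ$. Each flow therefore has the form $v_t=X\circ v_x$ with $d_\na(X\circ)=0$.

\subsection{Bi-flat F-manifolds}
\begin{definition}[\cite{AL13,LW}]
A flat F-manifold is bi-flat if it is given a vector field $E$ and a flat torsionless connection $\na^*$ such that
\[
\mathcal L_E\circ=\circ,\qquad \na^*E=0,\qquad d_\na(X\circ)=d_{\na^*}(X\circ)\quad\text{for all }X.
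\]
\end{definition}
We write $L=E\circ$ and $L_z=L-zI$, and we let $M_z$ be the open set where $L_z$ is invertible. The dual product on $M_0$ is $X*Y=L^{-1}(X\circ Y)$. Fix a constant $\nu$ and put
\[
\Delta=\na^*-\na,\qquad UX=\na_XE,\qquad P=\nu I-U,\qquad R=P+I.
\]

\begin{lemma}\label{euler}
On a bi-flat F-manifold $\na U=0$, and
\begin{align}
(\na_XL)Y&=X\circ RY-P(X\circ Y),\label{dL}\\
\Delta(X,LY)&=-U(X\circ Y).\label{delta}
\end{align}
\end{lemma}
\begin{proof}
The symmetry of $\na c$ gives $(\na_XL)Y=(\na_Ec)(X,Y)+UX\circ Y$. The condition $\mathcal L_E\circ=\circ$ reads
\[
(\na_Ec)(X,Y)+UX\circ Y+X\circ UY-U(X\circ Y)=X\circ Y.
\]
Together these are \eqref{dL}. Taking $X=Y=e$ in \eqref{dL} gives $Ue=e$.

Next, \eqref{change} with $T=X\circ$ and $Z=e$ gives $\Delta(Y,X)=B(X\circ Y)$, where $B=\Delta(e,\cdot)$. Then $\na^*E=0$ says $BL=-U$, and \eqref{delta} follows.

The Lie derivative along $E$ of a flat torsionless connection is the second covariant derivative of $E$, as one sees in flat coordinates. Thus $\mathcal L_E\na=\na U$ and $\mathcal L_E\na^*=0$, so that
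\[
(\na_XU)Y=-(\mathcal L_E\Delta)(X,Y)=-(\mathcal L_EB+B)(X\circ Y).
\]
This depends only on $X\circ Y$. It therefore equals $(\na_{X\circ Y}U)e$, which vanishes because $Ue=e$ and $\na e=0$.
\end{proof}

\subsection{A family of flat connections}
\begin{lemma}\label{flat}
The connection $\na^z_XY=\na_XY+PL_z^{-1}(X\circ Y)$ on $M_z$ is flat and torsionless. Moreover $\na^0=\na^*+\nu*$, and
\begin{equation}\label{key}
\na^z_X(L_zY)=L_z\na_XY+X\circ RY.
\end{equation}
\end{lemma}
\begin{proof}
The torsion vanishes because $\circ$ is commutative. The last two claims restate \eqref{delta} and \eqref{dL}. In flat coordinates of $\na$ the connection form is $\Gamma=PL_z^{-1}\Omega$, where $P$ is constant and $L_z$ commutes with $\Omega$. By \eqref{dL} we have $dL=\Omega R-P\Omega$, so \eqref{omega} gives $dL\wedge\Omega=\Omega\wedge P\Omega$. Hence
\[
d\Gamma=-PL_z^{-1}\,dL\wedge\Omega L_z^{-1}=-PL_z^{-1}\Omega\wedge P\Omega L_z^{-1}=-\Gamma\wedge\Gamma.\qedhere
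\]
\end{proof}

\section{Odd derivations on infinite jet spaces}
\subsection{Generalised Hamiltonian structures}
We recall the definitions of \cite{LW}. Let $v^\alpha$ be local coordinates on $M$, and let $\theta_\alpha$ be the dual odd coordinates on the fibres of $T^*M$. The algebra $\jja$ consists of polynomials in $\theta$ and in the $x$-derivatives of $v$ and $\theta$, with coefficients smooth in $v$. The super degree counts odd variables, and the differential degree counts $x$-derivatives.

All derivations below are graded, act from the left and commute with $\qp_x$. Such a derivation is determined by its values on $v$ and $\theta$, which can be prescribed freely. Brackets of derivations are graded commutators.

\begin{definition}
A generalised Hamiltonian structure is a derivation $Q$ of super degree $1$ with $Q^2=0$. A pair $(Q_0,Q_1)$ of these is a generalised bi-Hamiltonian structure if $(Q_1-zQ_0)^2=0$ for all $z$, or equivalently if $[Q_0,Q_1]=0$. A variational 1-form is a derivation of super degree $-1$. A derivation $D$ is a generalised bi-Hamiltonian system if $D=[Q_0,\omega]=[Q_1,\zeta]$ for some variational 1-forms $\omega$ and $\zeta$.
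\end{definition}

\subsection{Covariant notation}
By a \emph{vector} we mean a tangent vector with components in $\jja$. For example, $Dv$ is a vector for every derivation $D$. Tensors are extended to vectors by multilinearity, keeping the order of the arguments, so that $(\xi\circ\xi')^\alpha=c^\alpha_{\beta\gamma}\xi^\beta\xi'^\gamma$. The extended product is associative and supercommutative. In particular,
\begin{equation}\label{square}
\xi\circ\xi=0\quad\text{for every odd vector }\xi.
\end{equation}
For a connection $\na$ with Christoffel symbols $A$, we define the vector
\[
\na_D\xi=D\xi+A(Dv,\xi),
\]
and we write $\na_x$ for $\na_{\qp_x}$. By the chain rule, an identity such as \eqref{key} remains valid with $\na_X$, $X$, $Y$ replaced by $\na_D$, $Dv$, $\xi$.

\subsection{Derivations of hydrodynamic type}
A derivation $Q$ of super degree $1$ and differential degree $1$ acts on $v$ by applying an operator \eqref{DN} to $\theta$. It is of \emph{hydrodynamic type} if $g$ is invertible; no symmetry is required. In that case $g$ defines an isomorphism $g^\sharp\colon T^*M\to TM$, and the components $\phi^\alpha=g^{\alpha\beta}\theta_\beta$ of $\phi=g^\sharp\theta$ can replace $\theta$ as generators. Define $A$ by $\Gamma^{\alpha\beta}_\gamma=\qp_\gamma g^{\alpha\beta}+A^\alpha_{\gamma\mu}g^{\mu\beta}$. Then
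\[
Qv=\phi_x+A(v_x,\phi)=\na_x\phi.
\]
Since $Qv$ is a vector, $A$ transforms as the Christoffel symbols of a connection $\na$. The pair $(g^\sharp,\na)$ is the \emph{geometric data} of $Q$ in the sense of \cite{LW}.

\section{Main results}
\subsection{Generalised Hamiltonian structures of hydrodynamic type}
The following statement is a covariant form of \cite[Lemma 4.8 and Theorem 4.9]{LW}.

\begin{proposition}\label{single}
Let $Q$ be of hydrodynamic type with geometric data $(g^\sharp,\na)$, and let $\phi=g^\sharp\theta$. Then $Q^2=0$ if and only if $\na$ is flat and torsionless and $\na_Q\phi=0$. Consequently, every pair $(g^\sharp,\na)$ with $\na$ flat and torsionless comes from exactly one generalised Hamiltonian structure, namely
\begin{equation}\label{normal}
Qv=\na_x\phi,\qquad \na_Q\phi=0.
\end{equation}
\end{proposition}
\begin{proof}
If the conditions hold, then in flat coordinates $Qv=\phi_x$ and $Q\phi=0$, so $Q^2=0$.

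For the converse put $\xi=Qv$ and $\chi=\na_Q\phi$. We compute $\na_Q\xi$ in two ways. By definition it is $Q^2v+\frac12\Tor(\xi,\xi)$. It is also $\na_Q\na_x\phi=\na_x\chi+\Curv(\xi,v_x)\phi$. Hence
\[
Q^2v=\na_x\chi+\Curv(\xi,v_x)\phi-\tfrac12\Tor(\xi,\xi).
\]
As $\chi$ has differential degree $1$, we can write $\chi=v_x^\beta a_\beta+\phi_x^\beta b_\beta$ with $a_\beta,b_\beta$ free of derivatives. The terms of $Q^2v$ containing second derivatives are then $v_{xx}^\beta a_\beta+\phi_{xx}^\beta b_\beta$, so $Q^2v=0$ forces $\chi=0$. Now take $\xi$ as a generator in place of $\phi_x$. The two remaining terms have different degrees in $\xi$, so both the curvature and the torsion vanish.
\end{proof}

\subsection{The pencil of a bi-flat F-manifold}
Let $M$ be a bi-flat F-manifold. Choose any isomorphism $\eta^\sharp\colon T^*M\to TM$ and any constant $\nu$, and put $\psi=\eta^\sharp\theta$. We define two odd derivations by
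\begin{equation}\label{Q01}
\begin{aligned}
Q_0v&=\na_x\psi,&\qquad \na_{Q_0}\psi&=0,\\
Q_1v&=E\circ\na_x\psi+v_x\circ R\psi,&\qquad \na_{Q_1}\psi&=-\na_x\psi\circ R\psi.
\end{aligned}
\end{equation}
For a vector field $X$, we extend the flow $v_t=X\circ v_x$ to the odd variables by
\[
D_Xv=X\circ v_x,\qquad \na_{D_X}\psi=X\circ\na_x\psi.
\]

\begin{theorem}\label{main}
The pair $(Q_0,Q_1)$ is a generalised bi-Hamiltonian structure on $M$, with the following properties.
\begin{enumerate}
\item The structure $Q_0$ is of hydrodynamic type with geometric data $(\eta^\sharp,\na)$. On $M_z$, the structure $Q_1-zQ_0$ is of hydrodynamic type with geometric data $(L_z\eta^\sharp,\na^z)$. In particular, $Q_1$ is the structure defined by $((E\circ)\eta^\sharp,\na^*+\nu*)$.
\item If $d_\na(X\circ)=0$, then near each point of $M_0$ there are variational 1-forms $\omega$ and $\zeta$ such that $D_X=[Q_0,\omega]=[Q_1,\zeta]$. In particular, the principal hierarchy is a generalised bi-Hamiltonian system.
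\end{enumerate}
\end{theorem}
\begin{proof}
We work in flat coordinates of $\na$, where $\na_D=D$. The derivation $Q_0$ has the form \eqref{normal}, and $Q=Q_1-zQ_0$ is given by \eqref{pencil}. On $M_z$ put $\phi=L_z\psi$. Applying \eqref{key} first to $\qp_x$ and then to $Q$, we get
\begin{align*}
\na^z_x\phi&=L_z\psi_x+v_x\circ R\psi=Qv,\\
\na^z_Q\phi&=-L_z(\psi_x\circ R\psi)+(L_z\psi_x+v_x\circ R\psi)\circ R\psi=v_x\circ R\psi\circ R\psi=0,
\end{align*}
where the last step is \eqref{square}. So $Q$ has the form \eqref{normal} for the flat torsionless connection $\na^z$, and $Q^2=0$ on $M_z$. The coefficients of $Q^2$ are polynomial in $z$, and each point of $M$ lies in $M_z$ for all but finitely many $z$. Hence $Q^2=0$ on $M$ for every $z$. This proves the first assertion and (1).

For a vector field $Z$, let $\iota_Z$ be the variational 1-form with $\iota_Zv=0$ and $\iota_Z\psi=Z$. Suppose that $\na Z=W\circ$ for some vector field $W$, so that $DZ=W\circ Dv$ for every derivation $D$. Then $[Q_0,\iota_Z]$ sends $v$ to $Z_x=W\circ v_x$ and $\psi$ to $Q_0Z=W\circ\psi_x$. Likewise
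\begin{align*}
[Q_1,\iota_Z]v&=E\circ Z_x+v_x\circ RZ=(LW+RZ)\circ v_x,\\
[Q_1,\iota_Z]\psi&=W\circ Q_1v-Z_x\circ R\psi+\psi_x\circ RZ=(LW+RZ)\circ\psi_x.
\end{align*}
In other words,
\begin{equation}\label{recursion}
[Q_0,\iota_Z]=D_W,\qquad [Q_1,\iota_Z]=D_{LW+RZ}.
\end{equation}

Now let $d_\na(X\circ)=0$. Locally $X\circ=\na Y$, and \eqref{recursion} gives $D_X=[Q_0,\iota_Y]$. The expression $PL^{-1}(Y_1\circ X\circ Y_2)$ is symmetric in $Y_1$ and $Y_2$, so \eqref{change} shows that $d_{\na^0}(X\circ)=0$ as well. Since $\na^0$ is flat, locally on $M_0$ we have $X\circ=\na^0(LZ)$ for some $Z$. By \eqref{key} this says that $\na Z=W\circ$ with $W=L^{-1}(X-RZ)$. Then \eqref{recursion} gives $D_X=[Q_1,\iota_Z]$.
\end{proof}

\begin{remark}
The 1-forms are local, as they are in \cite{LW} and as the fields $X_{(\alpha,p)}$ themselves are. One extension $D_X$ of the flow serves for both structures, as the definition requires. The statements about $Q_0$ alone do not involve $E$ or $\na^*$. They hold on any flat F-manifold, which is \cite[Theorem 4.15]{LW}.
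\end{remark}

\subsection{Differential geometry of compatible pairs}\label{general}
We now drop the F-manifold. Let $\na$ and $\na^*$ be arbitrary flat torsionless connections, and let $L$ be an invertible $(1,1)$-tensor field. Let $Q_0$ and $Q_1$ be the generalised Hamiltonian structures with geometric data $(\eta^\sharp,\na)$ and $(L\eta^\sharp,\na^*)$. By Proposition \ref{single}, every pair of structures of hydrodynamic type has this form. The tensor $\Delta=\na^*-\na$ is symmetric. We put
\[
K(X,Y)=\Delta(X,LY),\qquad X\cdot Y=\na^*_X(LY)-L\na_XY=(\na_XL)Y+K(X,Y).
\]

\begin{theorem}\label{criterion}
The pair $(Q_0,Q_1)$ is a generalised bi-Hamiltonian structure if and only if, for all vector fields $X,Y,Z$,
\begin{enumerate}
\item[(a)] $K(X,Y)=K(Y,X)$;
\item[(b)] $(\na_XK)(Y,Z)=(\na_YK)(X,Z)$;
\item[(c)] $(LX)\cdot Y=L(X\cdot Y)$;
\item[(d)] $(X\cdot Y)\cdot Z=(X\cdot Z)\cdot Y$.
\end{enumerate}
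\end{theorem}
\begin{proof}
Put $\psi=\eta^\sharp\theta$. In flat coordinates of $\na$, equations \eqref{normal} give $Q_0v=\psi_x$, $Q_0\psi=0$ and
\[
Q_1v=(L\psi)_x+K(v_x,\psi)=L\psi_x+v_x\cdot\psi,\qquad LQ_1\psi=-(Q_1v)\cdot\psi.
\]
Set $D=[Q_0,Q_1]$ and $\chi=Q_1\psi+Q_0(L\psi)+K(\psi_x,\psi)=Q_1\psi+\psi_x\cdot\psi$. Then
\begin{align*}
Dv&=\chi_x+Q_0\bigl(K(v_x,\psi)\bigr)-\bigl(K(\psi_x,\psi)\bigr)_x\\
&=\chi_x-K(\psi_x,\psi_x)+(\na_{\psi_x}K)(v_x,\psi)-(\na_{v_x}K)(\psi_x,\psi).
\end{align*}
Only $\chi_x$ contains second derivatives. As in Proposition \ref{single}, it follows that $Dv=0$ if and only if $\chi=0$ and (a), (b) hold. Moreover
\[
L\chi=L(\psi_x\cdot\psi)-(L\psi_x)\cdot\psi-(v_x\cdot\psi)\cdot\psi,
\]
so $\chi=0$ is equivalent to (c) and (d).

It remains to see that $Dv=0$ implies $D\psi=0$. Since $Q_0^2=0$, the derivation $D$ commutes with $Q_0$, and so $(D\psi)_x=DQ_0v=Q_0Dv=0$. The operator $\qp_x$ is injective in positive super degree, so $D\psi=0$.
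\end{proof}

These conditions are metric-free analogues of Dubrovin's identities for flat pencils \cite{Du98}. For the data $(E\circ,\na,\na^*+\nu*)$ of a bi-flat F-manifold, \eqref{key} gives $X\cdot Y=X\circ RY$. In that case (c) and (d) follow from commutativity and associativity.

We now compare the criterion with the one in \cite{LW}. The Gauss-Manin connections of $(L,\na,\na^*)$ are defined on $M_z$ by
\[
\na^{GM}_{L_zX}=\na^*_{LX}-z\na_X.
\]
For a connection $\tilde\na$ and a $(1,1)$-tensor field $T$, the operator $d_{T\tilde\na}$ on vector-valued forms is obtained from Cartan's formula for $d_{\tilde\na}$ by replacing $\tilde\na_X$ with $\tilde\na_{TX}$ and $[X,Y]$ with $[TX,Y]+[X,TY]-T[X,Y]$. When the Nijenhuis torsion $N_T$ vanishes, $T$ maps this bracket to the Lie bracket, and the usual computation shows that $d_{T\tilde\na}^2$ is the wedge product with $\Curv_{\tilde\na}(T\cdot,T\cdot)$. The equivalences in the next statement go back to \cite{AL24}.

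\begin{proposition}\label{GM}
Condition \textup{(a)} is equivalent to $d_\na L=d_{\na^*}L$, and \textup{(a)} and \textup{(c)} imply $N_L=0$. Whenever $N_L=0$, the following are equivalent:
\begin{enumerate}
\item[(i)] the Gauss-Manin connections are flat;
\item[(ii)] $(d_\na,d_{L\na^*})$ is a differential bicomplex;
\item[(iii)] the tensor $\hat K(X,Y)=\Delta(LX,Y)$ satisfies \textup{(b)} in place of $K$.
\end{enumerate}
All these properties hold for a generalised bi-Hamiltonian structure of hydrodynamic type.
\end{proposition}
\begin{proof}
The first claim is \eqref{change}. Put
\begin{align*}
S(X,Y)&=(LX)\cdot Y-L(X\cdot Y)\\
&=(\na_{LX}L)Y-L(\na_XL)Y+\Delta(LX,LY)-LK(X,Y).
\end{align*}
Under (a) the last two terms are symmetric, so
\begin{equation}\label{nij}
S(X,Y)-S(Y,X)=N_L(X,Y).
\end{equation}
This gives the second claim.

Let $N_L=0$, so that $N_{L_z}=0$ too. Both $d_\na$ and $d_{L\na^*}$ square to zero. In flat coordinates of $\na$ they are $d$ and $d_L+\hat K\wedge$, where $\hat K$ is read as a matrix-valued 1-form and the Fr\"olicher-Nijenhuis differential $d_L$ anticommutes with $d$. Their anticommutator is therefore $d\hat K\wedge$. Squaring the identity $d_{L_z\na^{GM}}=d_{L\na^*}-zd_\na$ gives
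\[
\Curv_{\na^{GM}}(L_z\cdot,L_z\cdot)=-z\,d\hat K.
\]
So each of (i)--(iii) says that $d\hat K=0$. The last claim follows from Theorem \ref{criterion}, since (a) gives $\hat K=K$.
\end{proof}

It is claimed in \cite[Theorem 4.18]{LW} that, conversely, $N_L=0$ and (i) imply compatibility. The argument there shows that $Q_1-zQ_0$ acts on $v$ as a generalised Hamiltonian structure does. It does not compare the two actions on the odd variables, and these can differ even when (a) holds.

\begin{example}\label{counter}
Let $M=\{v^1>0\}\subset\mathbb R^2$, and let $\na=\na^*$ be the standard connection. For every $L$, conditions (a) and (b) hold, and $\na^{GM}=\na$ is flat and torsionless.

First take $L=v^1I$, which has $N_L=0$. Here $X\cdot Y=X^1Y$, so (c) holds but (d) fails. Explicitly,
\[
Q_1v^\alpha=(v^1\psi^\alpha)_x,\qquad Q_1\psi^\alpha=-\frac{(v^1\psi^1)_x\,\psi^\alpha}{v^1},\qquad
[Q_0,Q_1]v^2=-\left(\frac{v^1_x\,\psi^1\psi^2}{v^1}\right)_x\ne0.
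\]
Next take
\[
L=\begin{pmatrix}0&-v^1\\ 1/v^1&0\end{pmatrix}.
\]
This is an almost complex structure on a surface, so $N_L=0$, and $L_z$ is invertible everywhere for all real $z$. We have $\qp_2\cdot Y=0$ but $(L\qp_2)\cdot Y=-v^1(\qp_1L)Y$, so (c) fails.
\end{example}

The converse does hold for sufficiently non-degenerate data.

\begin{corollary}\label{generic}
Suppose that $d_\na L=d_{\na^*}L$, that $N_L=0$, and that the Gauss-Manin connections are flat. Suppose also that, on a dense subset of $M$, the operator $L$ has a cyclic vector and the map $W\mapsto\Delta(\cdot,W)$ is injective. Then $(Q_0,Q_1)$ is a generalised bi-Hamiltonian structure.
\end{corollary}
\begin{proof}
By Proposition \ref{GM}, conditions (a) and (b) hold. In flat coordinates of $\na$, regard $\Delta$ and $K=\Delta L$ as matrix-valued 1-forms. Flatness of $\na^*$ reads $d\Delta=-\Delta\wedge\Delta$, so $dK=-\Delta\wedge(K+dL)$. Thus (b) says that $\Delta(X,Y\cdot Z)=\Delta(Y,X\cdot Z)$. Together with (a), this gives
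\[
\Delta(Y,S(X,Z))=\Delta(LX,Y\cdot Z)-\Delta(LY,X\cdot Z).
\]
This tensor is antisymmetric in $X,Y$, and by \eqref{nij} it is symmetric in $X,Z$. Hence it vanishes, and $S=0$ on the dense subset. There the operators $X\mapsto X\cdot Y$ commute with $L$. Since $L$ has a cyclic vector, they are polynomials in $L$ and commute with each other. So (c) and (d) hold on the dense subset, and everywhere by continuity.
\end{proof}

\section{Conclusions}
The generalised bi-Hamiltonian structure of a bi-flat F-manifold is given by the formulas \eqref{Q01}. Its pencil arises from the shift $E\mapsto E-ze$, which leaves the action on $\psi$ unchanged in flat coordinates. For general geometric data, compatibility requires the algebraic conditions (c) and (d) in addition to those found in \cite{LW}.

Two questions arise from this description.
\begin{itemize}
\item The identities \eqref{recursion} give a bi-Hamiltonian recursion that includes the odd variables. Do they deform, together with \eqref{Q01}, to the double ramification hierarchies of homogeneous F-cohomological field theories \cite{ABLR}?
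\item Example \ref{counter} has $\Delta=0$. Can either non-degeneracy assumption be removed from Corollary \ref{generic} when $\Delta$ is nowhere zero?
\end{itemize}

\end{document}
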